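\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=0.5em,topsep=0.5em}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Embedding dimension conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb Z_{\ge 0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}

\title[Cofinite Affine Semigroups with Few Generators]{Cofinite Affine Semigroups\\with Few Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio conjectured that a $d$-dimensional affine semigroup missing a finite nonempty set of lattice points of its cone needs at least $2d$ generators~\cite[Section~3]{gmv}. We disprove this conjecture in every dimension $d\ge6$, and construct semigroups that miss a single point and have only $3d/2+O(\sqrt d)$ generators. The conjectured bound holds for simplicial cones and for $d\le3$, and at least $d+\sqrt d$ generators are always needed.
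\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $M$ is a lattice of rank $d\ge1$, and $C\subset M_{\RR}=M\otimes_{\ZZ}\RR$ is a rational polyhedral cone of dimension $d$ containing no line. A submonoid $S\subset C\cap M$ is called \emph{cofinite}, or a \emph{$C$-semigroup}, if $(C\cap M)\setminus S$ is finite. The points of this finite set are the \emph{gaps} of $S$, and $d$ is the \emph{dimension} of $S$. The nonzero indecomposable elements of $S$ form its unique minimal generating set. This set is finite, and its cardinality $e(S)$ is the \emph{embedding dimension}. Since the dual cone of $C$ contains a basis of the dual lattice, one can always choose coordinates in which $M=\ZZ^d$ and $S\subset\NN^d$, as is customary in the literature.

For $d=1$ these are the numerical semigroups, and a numerical semigroup with a gap needs two generators. Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio introduced $C$-semigroups in their work on Wilf's conjecture in higher dimension, and proposed the following bound~\cite[Section~3]{gmv}.

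\begin{conjecture}[Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio]
If $S$ is a cofinite semigroup of dimension $d$ with at least one gap, then $e(S)\ge2d$.
\end{conjecture}

In geometric terms, the conjecture says that an affine toric variety of dimension $d$ whose only nonnormal point is its torus-fixed point cannot be embedded in an affine space of dimension less than $2d$.

When $C$ is the positive orthant, cofinite semigroups are the generalized numerical semigroups of Failla, Peterson, and Utano~\cite{fpu}. In this case the bound was proved in~\cite[Theorem~11]{gmv}. Cisto, Failla, and Utano described the generating sets of generalized numerical semigroups~\cite{cfu}, and their description was extended to arbitrary cones in~\cite{dgmv}. The inequality $e(S)\ge2d$ for the orthant is the main input to the generalized Wilf inequality for symmetric semigroups~\cite{cdffpu} and for semigroups with few gaps relative to their conductor~\cite{bcd}.

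For other cones, examples come from lattice polytopes that are very ample but not normal. Bruns and Gubeladze found such a polytope using the six-vertex triangulation of the real projective plane~\cite{bg}, and families in every dimension at least three were later constructed; see~\cite{higashitani,bdgm}. The Bruns--Gubeladze semigroup has dimension $6$ and ten generators, so it already violates the conjecture. We have not seen this consequence recorded. It propagates to higher dimensions by an elementary product construction, but only gives semigroups with $2d-2$ generators.

This leaves open whether the conjecture is correct up to an additive constant, or at least to first order in $d$. Our first result is a family of semigroups showing that neither is the case.

\begin{theorem}[Semigroups with one gap]\label{thm:main}
Let $k\ge1$ and $N\ge2$. Let $s_1,\ldots,s_k$ be integers with $2\le s_\nu\le2N$ for every $\nu$ and $s_1\ge3$, and put $s=s_1+\cdots+s_k$. There exists a cofinite semigroup $S$ with exactly one gap such that
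\[
\dim S=2s-2k+2,\qquad e(S)=3s+N-1.
\]
\end{theorem}

The choice $k=1$, $s_1=3$, $N=2$ recovers the Bruns--Gubeladze semigroup. The choice $k=1$, $s_1=4$, $N=2$ gives the submonoid of $\NN^8$ generated by the thirteen columns of
\begin{equation}\label{eq:thirteen}
\begin{pmatrix}
1&0&0&0&1&0&0&0&2&0&0&0&1\\
0&1&0&0&1&0&0&0&1&1&0&0&1\\
0&0&1&0&1&0&0&0&1&0&1&0&1\\
0&0&0&1&1&0&0&0&1&0&0&1&1\\
1&0&0&0&0&1&0&0&1&1&0&0&1\\
1&0&0&0&0&0&1&0&1&0&1&0&1\\
1&0&0&0&0&0&0&1&1&0&0&1&1\\
0&0&0&0&0&0&0&0&1&1&1&1&2
\end{pmatrix}.
\end{equation}
It contains every point of $\ZZ^8$ in its cone except $(1,1,\ldots,1)$.

Write $\mu(d)$ for the least embedding dimension of a cofinite semigroup of dimension $d$ with at least one gap. Taking both $k$ and $N$ of order $\sqrt d$ in Theorem~\ref{thm:main} leads to the following corollary.

\begin{corollary}[Failure of the conjecture]\label{cor:upper}
For every $d\ge6$,
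\[
\mu(d)\le2d-2\qquad\text{and}\qquad\mu(d)<\tfrac32d+\sqrt{3d}+1.
\]
Both inequalities are witnessed by semigroups with exactly one gap.
\end{corollary}

Thus the coefficient $2$ in the conjecture cannot be replaced by any constant greater than $3/2$. Our second result gives a lower bound valid for every cone, together with two cases in which the original bound survives.

\begin{samepage}
\begin{theorem}[Lower bounds]\label{thm:lower}
Let $S\subset C\cap M$ be a cofinite semigroup of dimension $d$ with at least one gap. Then:
\begin{enumerate}
\item $e(S)\ge d+\sqrt d$;
\item $e(S)\ge2d$ if $C$ is simplicial or if $d\le3$.
\end{enumerate}
\end{theorem}
\end{samepage}

The best earlier general bound known to us is logarithmic: $e(S)\le2^{e(S)-d}$. It follows from the estimate of Peeva and Sturmfels for the projective dimension of a lattice ideal~\cite{ps}, and rests on the parity argument of Doignon, Bell, and Scarf~\cite{doignon,bell,scarf}. We recall that argument to treat $d\le3$.

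Section~\ref{sec:gaps} collects two elementary facts about semigroups with one gap. The semigroups of Theorem~\ref{thm:main} are defined in Section~\ref{sec:construction}, and the theorem and its corollary are proved in Section~\ref{sec:verification}. Section~\ref{sec:lower} contains the lower bounds. Appendix~\ref{app:coordinates} identifies the two smallest examples in coordinates.

\section{Gaps and generators}\label{sec:gaps}

For a finite set $A\subset M$, let $\langle A\rangle$ be the submonoid it generates and $\Cone(A)$ the set of its nonnegative real linear combinations. A \emph{factorization} of $m\in M$ over $A$ is an expression of $m$ as a nonnegative integer combination of the elements of $A$.

\begin{lemma}\label{lem:one-gap}
Let $A\subset M$ be finite, let $S=\langle A\rangle$, and let $h\in M\setminus S$. Suppose that
\[
C\cap M=\langle A\cup\{h\}\rangle,\qquad 2h\in S,\qquad h+a\in S\quad(a\in A).
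\]
Then $S$ is cofinite in $C\cap M$, and $h$ is its only gap.
\end{lemma}
\begin{proof}
Every nonzero element of $S$ has the form $a+m$ with $a\in A$ and $m\in S$, and $h+a+m\in S$. Since also $2h\in S$, the set $S\cup\{h\}$ is closed under addition. It therefore equals $\langle A\cup\{h\}\rangle=C\cap M$.
\end{proof}

\begin{lemma}\label{lem:raise}
If $S$ is a cofinite semigroup of dimension $d$ with exactly one gap, then there is a cofinite semigroup $S'$ of dimension $d+1$ with exactly one gap and $e(S')\le e(S)+2$.
\end{lemma}
\begin{proof}
Write $S=(C\cap M)\setminus\{h\}$. Let $S'\subset M\oplus\ZZ$ be generated by $S\times\{0\}$ and the two points $(0,1)$ and $(h,1)$. Its elements with last coordinate $0$ are those of $S\times\{0\}$, and it contains $(m,n)$ for every $m\in C\cap M$ and $n\ge1$. Hence $(h,0)$ is its only gap in the cone $C\times\RR_{\ge0}$.
\end{proof}

\section{A semigroup with a single gap}\label{sec:construction}

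To apply Lemma~\ref{lem:one-gap}, we need a factorization of $h+b$ for every generator $b$. In Lemma~\ref{lem:raise}, each new direction $b$ costs one additional generator, namely $h+b$ itself. In the construction below, one additional generator serves two new directions. The cone then contains further indecomposable lattice points, but all of them lie on one line, which is shared by all blocks of the construction.

Fix $k,N,s_1,\ldots,s_k$ as in Theorem~\ref{thm:main}. The index $\nu$ always ranges over $1,\ldots,k$, and the index $i$ that accompanies it ranges over $1,\ldots,s_\nu$. Let $M$ be the abelian group with generators $\sigma,t,x_{\nu i},y_{\nu i}$ and relations
\begin{equation}\label{eq:relations}
\sum_{i=1}^{s_\nu}x_{\nu i}=\sigma,\qquad \sum_{i=1}^{s_\nu}y_{\nu i}=\sigma\qquad(\nu=1,\ldots,k).
\end{equation}
These relations eliminate the $2k$ symbols $x_{\nu1},y_{\nu1}$. Thus $M$ is a lattice of rank $d=2s-2k+2$.

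Define
\[
a_{\nu i}=x_{\nu i}+y_{\nu i}+t,\qquad c_j=\sigma+jt\quad(0\le j\le N),\qquad h=c_1,
\]
and set
\[
A=\{x_{\nu i},\,y_{\nu i},\,a_{\nu i}\}_{\nu,i}\cup\{c_2,\ldots,c_N\},\qquad S=\langle A\rangle,\qquad C=\Cone(A).
\]
The set $A$ generates $M$ as a group. The linear form with value $1/s_\nu$ on $x_{\nu i}$ and $y_{\nu i}$, value $1$ on $\sigma$, and value $0$ on $t$ is positive on $A$. Hence $C$ has dimension $d$ and contains no line. By~\eqref{eq:relations}, we have $c_0=\sigma\in S$. Consequently $2h=c_0+c_2\in S$, and $h\in C$.

The following claim compares the different ways of expressing a point of $M$.

\begin{claim}\label{claim:normal-form}
Every $m\in M$ has an expression with integer coefficients
\begin{equation}\label{eq:normal-form}
m=p\sigma+nt+\sum_{\nu,i}(\alpha_{\nu i}x_{\nu i}+\beta_{\nu i}y_{\nu i}),
\qquad \min_i\alpha_{\nu i}=\min_i\beta_{\nu i}=0\quad\text{for all }\nu.
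\end{equation}
Suppose that also
\begin{equation}\label{eq:combination}
m=\sum_{\nu,i}(\xi_{\nu i}x_{\nu i}+\eta_{\nu i}y_{\nu i}+\lambda_{\nu i}a_{\nu i})+\sum_{j=1}^N\zeta_jc_j
\end{equation}
with nonnegative real coefficients, and put $z=\sum_j\zeta_j$. Then there are real numbers $u_\nu,v_\nu\ge0$ such that
\begin{equation}\label{eq:comparison}
\begin{gathered}
\xi_{\nu i}+\lambda_{\nu i}=\alpha_{\nu i}+u_\nu,\qquad
\eta_{\nu i}+\lambda_{\nu i}=\beta_{\nu i}+v_\nu,\\
p=z+\sum_\nu(u_\nu+v_\nu),\qquad
n=\sum_{\nu,i}\lambda_{\nu i}+\sum_{j=1}^Nj\zeta_j.
\end{gathered}
\end{equation}
If the coefficients in~\eqref{eq:combination} are integers, so are $u_\nu$ and $v_\nu$.
\end{claim}
\begin{proof}
Start with any integer expression for $m$. By~\eqref{eq:relations}, we may subtract the same integer from the coefficients of $x_{\nu1},\ldots,x_{\nu s_\nu}$ and add it to the coefficient of $\sigma$. The same holds for $y_{\nu1},\ldots,y_{\nu s_\nu}$. This produces~\eqref{eq:normal-form}.

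Now expand $a_{\nu i}$ and $c_j$ in~\eqref{eq:combination}. The resulting formal expression differs from~\eqref{eq:normal-form} by a real combination of the relations,
\[
\sum_\nu u_\nu\Bigl(\sum_ix_{\nu i}-\sigma\Bigr)+\sum_\nu v_\nu\Bigl(\sum_iy_{\nu i}-\sigma\Bigr).
\]
Comparing coefficients gives~\eqref{eq:comparison}. For an index $i$ with $\alpha_{\nu i}=0$, we get $u_\nu=\xi_{\nu i}+\lambda_{\nu i}$. Thus $u_\nu$ is nonnegative, and it is an integer when $\xi_{\nu i}$ and $\lambda_{\nu i}$ are. The argument for $v_\nu$ is the same.
\end{proof}

\section{Proof of the one-gap theorem}\label{sec:verification}

The main step is to determine the lattice points of $C$. After that we remove $h$, count the generators, and choose the parameters for Corollary~\ref{cor:upper}.

\subsection{The lattice points of the cone}\label{subsec:saturation}

We show that
\begin{equation}\label{eq:saturation}
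C\cap M=\langle A\cup\{h\}\rangle.
\end{equation}
The right side is contained in the left because $h\in C$. For the converse, let $m\in C\cap M$, and fix an expression~\eqref{eq:normal-form} for $m$. Define the compact set
\[
\Delta=\Bigl\{(u,v,z)\in\RR_{\ge0}^k\times\RR_{\ge0}^k\times\RR_{\ge0}:z+\sum_\nu(u_\nu+v_\nu)=p\Bigr\}
\]
and the continuous function
\[
\Phi(u,v,z)=Nz+\sum_{\nu,i}\min(\alpha_{\nu i}+u_\nu,\ \beta_{\nu i}+v_\nu).
\]

\begin{enumerate}
\item \textbf{A real bound.} Since $m\in C$, it has an expression~\eqref{eq:combination} with nonnegative real coefficients. Claim~\ref{claim:normal-form} supplies a point $(u,v,z)\in\Delta$ with
\[
\lambda_{\nu i}\le\min(\alpha_{\nu i}+u_\nu,\ \beta_{\nu i}+v_\nu),\qquad\sum_jj\zeta_j\le Nz.
\]
Hence $\Delta$ is nonempty, and the last equation of~\eqref{eq:comparison} gives
\[
0\le n\le\max_\Delta\Phi.
\]

\item \textbf{One variable in each block.} Among the maximizers of $\Phi$ on $\Delta$, choose a point $(u^*,v^*,z^*)$ with $z^*$ as large as possible. Suppose that $\varepsilon=\min(u^*_\nu,v^*_\nu)$ is positive for some $\nu$. Decrease both $u^*_\nu$ and $v^*_\nu$ by $\varepsilon$, and increase $z^*$ by $2\varepsilon$. The new point lies in $\Delta$, and $\Phi$ has changed by $(2N-s_\nu)\varepsilon\ge0$. This contradicts the choice of $z^*$. Therefore, for every $\nu$, at least one of $u^*_\nu,v^*_\nu$ is zero.

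\item \textbf{An integer maximizer.} Let $B$ be the box in which each coordinate ranges from the floor to the ceiling of the corresponding coordinate of $(u^*,v^*,z^*)$. For each $\nu$, one of $u_\nu,v_\nu$ vanishes identically on $B$. If it is $v_\nu$, then the summands of $\Phi$ with index $\nu$ restrict to
\[
\min(\alpha_{\nu i}+u_\nu,\ \beta_{\nu i}).
\]
Each of these changes slope only at an integer value of $u_\nu$, so it is affine on $B$. The other case is symmetric. Hence $\Phi$ is affine on $B$, and its maximum on $B\cap\Delta$ is attained at a vertex of this polytope.

The polytope $B\cap\Delta$ is the intersection of $B$ with the hyperplane on which the coordinates sum to $p$. At any of its vertices, all coordinates but at most one are endpoints of their intervals, and hence integers. The remaining coordinate is also an integer because $p\in\ZZ$. Since $B\cap\Delta$ contains $(u^*,v^*,z^*)$, we obtain an integer point $(u,v,z)\in\Delta$ with
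\[
0\le n\le\Phi(u,v,z).
\]

\item \textbf{A factorization.} The last inequality allows us to choose integers $\ell_{\nu i}$ and $j_1,\ldots,j_z$ such that
\[
0\le\ell_{\nu i}\le\min(\alpha_{\nu i}+u_\nu,\ \beta_{\nu i}+v_\nu),\qquad
0\le j_r\le N,\qquad
\sum_{\nu,i}\ell_{\nu i}+\sum_{r=1}^zj_r=n.
\]
By~\eqref{eq:relations} and the equation defining $\Delta$,
\[
m=\sum_{r=1}^zc_{j_r}+\sum_{\nu,i}\bigl(\ell_{\nu i}a_{\nu i}
+(\alpha_{\nu i}+u_\nu-\ell_{\nu i})x_{\nu i}
+(\beta_{\nu i}+v_\nu-\ell_{\nu i})y_{\nu i}\bigr).
\]
All coefficients are nonnegative integers, and each of $c_0,\ldots,c_N$ lies in $\langle A\cup\{h\}\rangle$. This proves~\eqref{eq:saturation}.
\end{enumerate}

\subsection{The gap and the generators}

Two further properties of $A\cup\{h\}$ are needed.
\begin{enumerate}
\item \textbf{Indecomposability.} Let $m$ be one of $x_{\nu i},y_{\nu i},a_{\nu i},c_1,\ldots,c_N$, and consider an expression~\eqref{eq:combination} for $m$ with nonnegative integer coefficients. We show that it consists of the symbol $m$ alone.

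First let $m$ be $x_{\nu i}$, $y_{\nu i}$, or $a_{\nu i}$. Since $s_\nu\ge2$, the defining expression of $m$ has the form~\eqref{eq:normal-form} with $p=0$. Thus $z$ and all coordinates of $u$ and $v$ vanish in~\eqref{eq:comparison}. If $m$ is $x_{\nu i}$ or $y_{\nu i}$, then $n=0$, so $\lambda=0$, $\xi=\alpha$, and $\eta=\beta$. If $m=a_{\nu i}$, then $n=1$, and the first two equations force $\lambda_{\nu i}=1$ and all other coefficients to vanish.

Now let $m=c_j$ with $j\ge1$. Here $p=1$, $n=j$, and $\alpha=\beta=0$. If $z=0$, then exactly one of the $2k$ integers $u_\nu,v_\nu$ is nonzero. It follows that $\lambda_{\nu i}\le\min(u_\nu,v_\nu)=0$ for all $\nu$ and $i$, so $n=0$, a contradiction. Hence $z=1$ and $u=v=0$. Then $\xi=\eta=\lambda=0$, and the equation for $n$ gives $\zeta_j=1$.

In particular, the listed elements are distinct, $h\notin S$, and $A$ is the minimal generating set of $S$. It has $3s+N-1$ elements.

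\item \textbf{Translates of the gap.} The definitions and~\eqref{eq:relations} give
\begin{align*}
h+x_{\nu i}&=a_{\nu i}+\sum_{l\ne i}y_{\nu l},&
h+y_{\nu i}&=a_{\nu i}+\sum_{l\ne i}x_{\nu l},\\
h+a_{\nu i}&=c_2+x_{\nu i}+y_{\nu i},&
h+c_j&=c_0+c_{j+1}\quad(2\le j<N).
\end{align*}
The only remaining generator is $c_N$. If $N\ge3$, then $h+c_N=c_2+c_{N-1}$. If $N=2$, we use $s_1\ge3$ to write
\[
h+c_2=2\sigma+3t=a_{11}+a_{12}+a_{13}+\sum_{l>3}(x_{1l}+y_{1l}).
\]
Thus $h+a\in S$ for every $a\in A$.
\end{enumerate}

We have already seen that $2h\in S$. By~\eqref{eq:saturation} and Lemma~\ref{lem:one-gap}, the semigroup $S$ is cofinite with unique gap $h$. This proves Theorem~\ref{thm:main}.

\subsection{Choice of parameters}

We now deduce Corollary~\ref{cor:upper}. For $k=1$, $s_1=3$, and $N=2$, Theorem~\ref{thm:main} gives a semigroup of dimension $6$ with ten generators. Applying Lemma~\ref{lem:raise} repeatedly yields $\mu(d)\le2d-2$ for every $d\ge6$.

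For the second inequality, first suppose that $d=2D+2$ with $D\ge2$, and put $\rho=\sqrt{6D}$. Let $N$ be the least integer with $2N-1\ge\rho$, and let $k=\lceil D/(2N-1)\rceil$. Then $N\ge2$, and
\[
N<\frac{\rho+3}{2},\qquad 3k<\frac{3D}{\rho}+3=\frac\rho2+3.
\]
Set $s_\nu=2N$ for $\nu<k$, and $s_k=D-(k-1)(2N-1)+1$. These integers satisfy $2\le s_\nu\le2N$ and $s_1\ge3$, and their sum is $s=D+k$. Theorem~\ref{thm:main} gives a semigroup $S$ of dimension $d$ with one gap and
\[
e(S)=3D+3k+N-1<3D+\rho+\frac72=\frac32d+\sqrt{3d-6}+\frac12.
\]
If $d\ge7$ is odd, apply this estimate in dimension $d-1$ and then use Lemma~\ref{lem:raise}. The resulting semigroup has fewer than $\frac32d+\sqrt{3d-9}+1$ generators. In both cases the required inequality follows.

\section{Lower bounds for the embedding dimension}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. In this section $S\subset C\cap M$ is an arbitrary cofinite semigroup of dimension $d$ with at least one gap, $A$ is its minimal generating set, and $q=|A|-d$. Cofiniteness implies $\Cone(A)=C$. Let $\pi:\ZZ^A\to M$ be the map $w\mapsto\sum_{a\in A}w(a)a$. Its kernel $K$ is a lattice of rank $q$. We also write $\pi$ for the induced real linear map.

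Let $h$ be a gap and $a\in A$. For large $n$ we have $h+na\in S$. Subtracting $n$ from the $a$-coordinate of a factorization of $h+na$ gives a vector $w_a\in\ZZ^A$ with
\begin{equation}\label{eq:witness}
\pi(w_a)=h,\qquad w_a(a)<0,\qquad w_a(b)\ge0\quad(b\ne a).
\end{equation}
The coordinate $w_a(a)$ is negative because $h\notin S$.

Fix a linear form that is positive on $C\setminus\{0\}$, and call it the degree. If $h$ is a gap of least degree, then
\begin{equation}\label{eq:least-gap}
h-a\notin C\qquad(a\in A),
\end{equation}
since otherwise $h-a$ would be a gap of smaller degree.

\subsection{Arbitrary cones}

Let $h$ be a gap of least degree, and choose vectors $w_a$ as in~\eqref{eq:witness}. Form a directed graph on $A$ with an arrow $a\to b$ whenever $w_a(b)>0$.

\begin{claim}\label{claim:indegree}
At most $q$ arrows enter any vertex.
\end{claim}
\begin{proof}
Let $b\in A$. By~\eqref{eq:least-gap}, there is a linear form $f$, nonnegative on $C$ and defining a facet of $C$, with $f(b)>f(h)\ge0$. If $a\to b$, then
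\[
f(h)+|w_a(a)|f(a)=\sum_{b'\ne a}w_a(b')f(b')\ge f(b)>f(h),
\]
so $f(a)>0$. The facet contains at least $d-1$ elements of $A$. Hence $f$ is positive on at most $q+1$ elements of $A$, one of which is $b$.
\end{proof}

Choose a vertex $b_1$, and delete it together with all vertices having an arrow to it. Choose $b_2$ among the remaining vertices, and continue until none remain. By Claim~\ref{claim:indegree}, this produces $b_1,\ldots,b_r$ with
\[
r\ge\frac{|A|}{q+1},\qquad w_{b_j}(b_i)=0\quad(j>i).
\]

Since $h\in C$, there is a vector $w\in\RR_{\ge0}^A$ with $\pi(w)=h$. We show that the $r$ vectors $w_{b_j}-w\in K\otimes_{\ZZ}\RR$ are linearly independent. Suppose that
\[
\sum_{j=1}^r\gamma_jw_{b_j}=\Bigl(\sum_{j=1}^r\gamma_j\Bigr)w.
\]
After changing all signs if necessary, we may assume $\sum_j\gamma_j\ge0$. Taking the $b_i$-coordinate gives
\[
\gamma_iw_{b_i}(b_i)+\sum_{j<i}\gamma_jw_{b_j}(b_i)\ge0.
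\]
The signs in~\eqref{eq:witness} and induction on $i$ now show that every $\gamma_i$ is nonpositive. Their sum is nonnegative, so they all vanish.

It follows that $r\le q$. Therefore $d+q=|A|\le q(q+1)$, or $d\le q^2$. This is the first assertion of Theorem~\ref{thm:lower}.

\subsection{Simplicial cones}

Suppose that $C=\{f_1\ge0,\ldots,f_d\ge0\}$ for independent linear forms $f_1,\ldots,f_d$. Again let $h$ be a gap of least degree, and set
\[
A_i=\{b\in A:f_j(b)\le f_j(h)\text{ for every }j\ne i\}.
\]
An element $b$ lying in two of these sets would satisfy $h-b\in C$. By~\eqref{eq:least-gap}, the sets $A_1,\ldots,A_d$ are disjoint.

The ray of $C$ on which all $f_j$ with $j\ne i$ vanish contains a generator $a$, and $a\in A_i$. The point
\[
h+|w_a(a)|a=\sum_{b\ne a}w_a(b)b
\]
is nonzero, so some $b\ne a$ has $w_a(b)>0$. Applying $f_j$ to this equation gives $f_j(b)\le f_j(h)$ for $j\ne i$, so $b\in A_i$ as well. Each $A_i$ therefore has at least two elements, and $e(S)\ge2d$.

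\subsection{Dimension at most three}

Here we use the parity argument of~\cite{doignon,bell,scarf}. Let $h$ be a gap of greatest degree. Then $h+a\in S$ for every $a\in A$, so the vectors in~\eqref{eq:witness} can be chosen with $w_a(a)=-1$. They all lie in one coset of $K$.

Suppose that $w_a-w_b\in2K$ for distinct $a,b\in A$. Then $(w_a+w_b)/2$ is an integer vector whose coordinates are all at least $-1/2$. It is therefore a factorization of $h$, which is impossible. Thus the vectors $w_a$ are distinct modulo $2K$, and
\[
d+q\le2^q.
\]
We already know that $q\ge1$. For $q=1$ or $q=2$, this inequality gives $d\le q$. Hence $q\ge d$ whenever $d\le3$, which completes the proof of Theorem~\ref{thm:lower}.

\section{Conclusions and remaining questions}

The embedding dimension conjecture is false in every dimension $d\ge6$, and the size of the failure grows linearly with $d$. It is true for $d\le3$, and for simplicial cones in all dimensions. We have not decided whether it holds in dimensions $4$ and $5$.

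The counterexamples are as close to normal as possible. Over any field $F$, the normalization of $F[S]$ is $F[C\cap M]$, and the quotient $F[C\cap M]/F[S]$ has length one. Thus $\Spec F[S]$ is normal away from its torus-fixed point.

For $d\ge6$, our results place the least embedding dimension in the range
\[
d+\sqrt d\le\mu(d)<\tfrac32d+\sqrt{3d}+1.
\]
Is there a constant $\varepsilon>0$ such that $\mu(d)\ge(1+\varepsilon)d$ for every $d$? More precisely, does $\mu(d)/d$ tend to $3/2$?

\appendix
\section{The two smallest examples in coordinates}\label{app:coordinates}

In both examples $k=1$ and $N=2$, and we omit the index $\nu$.

For $s_1=3$, let $e_1,e_2,e_3,e'_1,e'_2,e'_3$ be the standard basis of $\ZZ^6$, with indices read modulo $3$. The assignment
\[
x_i\mapsto e_{i+1}+e'_i+e'_{i+1},\qquad
y_i\mapsto e_{i-1}+e'_i+e'_{i-1},\qquad
t\mapsto-(e'_1+e'_2+e'_3)
\]
respects~\eqref{eq:relations}, with $\sigma\mapsto(1,1,1,2,2,2)$, and embeds $M$ in $\ZZ^6$. It sends
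\[
a_i\mapsto e_{i-1}+e_{i+1}+e'_i,\qquad c_2\mapsto e_1+e_2+e_3,\qquad h\mapsto(1,1,1,1,1,1).
\]
The ten generators become the incidence vectors of the triangles in the six-vertex triangulation of the real projective plane. This is the example of Bruns and Gubeladze~\cite{bg}.

For $s_1=4$, let $f_{ij}$ be the linear form on $M$ with value $1$ on $x_i$, $y_j$, and $\sigma$, and value $0$ on $t$ and on the other $x$'s and $y$'s. The forms
\[
f_{11},\ f_{21},\ f_{31},\ f_{41},\ f_{12},\ f_{13},\ f_{14},
\]
together with the coefficient of $t$, are a basis of the dual lattice of $M$. In these coordinates,
\[
x_1,\ldots,x_4,\quad y_1,\ldots,y_4,\quad a_1,\ldots,a_4,\quad c_2
\]
are the columns of~\eqref{eq:thirteen} in order, and $h=(1,1,\ldots,1)$.

\end{document}
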